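\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\bb}{\bar\beta}
\newcommand{\passo}[1]{\smallskip\noindent\textit{Step #1}}

\begin{document}

\title[The Hashin--Shtrikman bounds in the plane]
{A differential inclusion: the attainability of the Hashin--Shtrikman
bounds in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the following problem: given finitely many isotropic
conductors in the plane and their volume fractions, to decide whether
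some mixture of them attains the Hashin--Shtrikman bound. We give an
explicit necessary and sufficient condition, valid for any number of
phases and also for anisotropic effective tensors. Whenever the bound
is attained, it is attained by a laminate of finite order with two
orthogonal layering directions.
\end{abstract}
\maketitle

\section{Introduction}
The problem considered here is the following. Let
$0<\sigma_0<\sigma_1<\dots<\sigma_N$, $N\geq1$, be conductivities and
let $m_0,\dots,m_N$ be positive numbers with sum one. A measurable
partition $\Omega_0,\dots,\Omega_N$ of $\T=\R^2/\mathbb Z^2$ with
$|\Omega_i|=m_i$ has a symmetric effective tensor $\sigma^*$, given by
\[
\sigma^*e\cdot e=\min_{v\in H^1(\T)}\sum_{i=0}^N
\int_{\Omega_i}\sigma_i|e+\nabla v|^2,\qquad e\in\R^2 .
\]
We call $G$ the closure of the set of these tensors, and we put
\[
\beta_i=\frac{\sigma_i-\sigma_0}{\sigma_i+\sigma_0},\qquad
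\bb=\sum_{i=1}^N m_i\beta_i .
\]
Every $\sigma^*\in G$ satisfies $\sigma^*>\sigma_0I$ and
\begin{equation}\label{bound}
\sigma_0\tr(\sigma^*-\sigma_0I)^{-1}\leq \frac1{\bb}-1
\end{equation}
(see \cite{MK,Mbook}). For $\sigma^*=sI$ this is the lower bound
$s\geq\sigma_0(1+\bb)/(1-\bb)$ of Hashin and Shtrikman \cite{HS}. We
want to know when equality can occur. The tensors which give equality
in \eqref{bound} are
\begin{equation}\label{sigmaA}
\sigma_A=\sigma_0\bigl(I+2\bb\,(I-A)^{-1}\bigr),\qquad
A=A^t<I,\quad \tr A=2\bb ,
\end{equation}
and the isotropic one corresponds to $A=\bb I$. Asking whether
$\sigma_A\in G$ amounts to asking for approximate periodic solutions
$\psi$ of an isotropic differential inclusion with prescribed volume
fractions:
\begin{equation}\label{inclusion}
\left\{
\begin{array}{ll}
A+D^2\psi=\beta_iI&\mbox{in }\Omega_i,\quad i=1,\dots,N,\\[2pt]
\tr(A+D^2\psi)=0&\mbox{in }\Omega_0 .
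\end{array}\right.
\end{equation}

Throughout, $A$ is as in \eqref{sigmaA} and $\xb\leq\yb$ are its
eigenvalues. Let $T_j=\sum_{i\geq j}m_i\beta_i$. We set
$\theta_{N+1}=\theta_N=\beta_N$ and, for $j=N-1,\dots,1$, we define
$\theta_j\in(\beta_j,\theta_{j+1})$ by
\begin{equation}\label{recursion}
T_j\,\frac{\theta_j-\beta_j}{\theta_j+\beta_j}
=T_{j+1}\,\frac{\theta_{j+1}-\beta_j}{\theta_{j+1}+\beta_j}\,.
\end{equation}
With $t^+=\max\{t,0\}$, let $d(a,a)=0$ and, for $a<b$,
\[
d(a,b)=\frac{(\xb-a)^+(b-\yb)^+-\sum_{i\geq1}
m_i(\beta_i-a)^+(b-\beta_i)^+}{b-a}\,.
\]
Finally let $D_j=\max_{1\leq k\leq l\leq j}d(\beta_k,\beta_l)$ and
\[
p_j(\theta)=(\theta-\yb)(\theta+\xb)
-\sum_{1\leq i<j}m_i(\theta^2-\beta_i^2)
-2T_j\frac{(\theta+\beta_j)(\theta-\theta_j)}{\theta_j+\beta_j}
-2\theta D_j .
\]
Each $p_j$ is a polynomial of degree at most two. Our result is the
following.

\begin{thm}\label{main}
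The following statements are equivalent.

\noindent i) $\sigma_A\in G$.

\noindent ii) $\yb\leq\theta_1$, and $p_j\geq0$ on
$[\theta_j,\theta_{j+1}]$ for every $j=1,\dots,N$.

\noindent iii) There is a laminate of finite order with barycentre
$A$, layered only in two orthogonal eigendirections of $A$, which
gives mass $m_i$ to $\beta_iI$ for $i=1,\dots,N$ and mass $m_0$ to
the symmetric matrices of trace zero.
\end{thm}

In particular the Hashin--Shtrikman lower bound is optimal if and
only if \textit{ii)} holds with $\xb=\yb=\bb$. The upper bound is
covered too. Indeed, replacing each $\sigma_i$ by $1/\sigma_i$ changes
$\sigma^*$ into $\sigma^*/\det\sigma^*$ (see \cite{Mbook}), and this
exchanges the two bounds.

For two phases the answer goes back to \cite{HS} and, for anisotropic
tensors, to Lurie and Cherkaev \cite{LC} and Murat and Tartar
\cite{Tartar}. With more phases the bound is not always attained.
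Milton \cite{M81} showed that it is if $\bb\leq\beta_1$, and Milton
and Kohn \cite{MK} extended this to anisotropic tensors. Larger ranges
were found by Gibiansky and Sigmund \cite{GS} and by Albin, Cherkaev
and Nesi \cite{ACN}. In the opposite direction, Nesi \cite{Nesi} and
Cherkaev \cite{Ch} improved the bound when $m_0$ is small. The work
closest to ours is that of Liu \cite{Liu}, who formulated the question
in terms of Hessians and gave necessary conditions and sufficient
conditions for any number of phases. These works settle the isotropic
case for three phases; see also \cite{CG} for recent results on three
phases. For four or more phases, as far as we know, no necessary and
sufficient condition was available, even for $A=\bb I$.

Our method comes from the study by Croce \cite{Croce} of isotropic
inclusions without constraints on the volume fractions. Building on
Cardaliaguet and Tahraoui \cite{CT}, she describes the hull of an
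isotropic set by the one parameter family of functions
\[
H_\theta=\lambda_1\lambda_2+\theta(\lambda_2-\lambda_1)-\theta^2
=(\lambda_1+\theta)(\lambda_2-\theta)
\]
of the singular values, and she fills the hull by moving along rank
one lines on which the relevant function of the family is constant. We
use the same family, with eigenvalues in place of singular values. The
new point is that $\theta$ is tied to the volume fractions through
\eqref{recursion}: to each $\theta$ corresponds a part of the phases,
and $p_j(\theta)$ compares $H_\theta(A)$ with the integral of
$H_\theta$ over that part.

For the necessity of \textit{ii)} we also need the quasiconvexity of
the Burkholder--\v Sver\'ak function, recently proved by Agazzi et
al.\ \cite{Agazzi} after work of Guerra \cite{Guerra}. We combine it
with a truncation by convex envelopes, a familiar way of proving the
quasiconvexity of the function of \v Sver\'ak \cite{Sverak} that
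equals $\det$ on positive matrices and zero elsewhere. We do not treat
dimension three, and we do not compute the optimal bound when
\textit{ii)} fails.

\section{Definitions and preliminary results}
Here we fix the notation for laminates, pass from the conductivity
problem to \eqref{inclusion}, and state the result of \cite{Agazzi}.

From now on $\lambda_1(X)\leq\lambda_2(X)$ are the eigenvalues of a
symmetric matrix $X$. In a basis of eigenvectors of $A$ we identify
$(x,y)\in\R^2$ with $\operatorname{diag}(x,y)$, so that $A=(\xb,\yb)$.
Unless otherwise stated, measures are nonnegative and finitely
supported, and $|\mu|$ is the mass of $\mu$. A measure on $\R$ is also
regarded as a measure on the diagonal, through
$\beta\mapsto(\beta,\beta)$. We put
\[
\rho=\sum_{i=1}^Nm_i\delta_{\beta_i}.
\]

\begin{defn}
A \emph{splitting} replaces a part $m\delta_P$ of a measure by
$m(t\delta_{P'}+(1-t)\delta_{P''})$, where $t\in[0,1]$,
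$P=tP'+(1-t)P''$, and $P',P''$ lie on a common horizontal or vertical
line. An \emph{exchange} replaces a part $m\delta_{(x,y)}$ by
$m\delta_{(y,x)}$. We write $\nu\to\nu'$ if $\nu'$ is obtained from
$\nu$ by finitely many splittings and exchanges.
\end{defn}

\begin{rem}\label{facts}
\textit{i)} If $\nu\to\nu'$, the integrals of $1$, $x+y$ and $xy$ are
the same for both measures.

\noindent\textit{ii)} To prove statement \textit{iii)} of theorem
\ref{main} it is enough to show that $\delta_A\to\rho+\nu_0$, with
$\nu_0$ carried by $\{x+y=0\}$. Indeed, one can omit each exchange and
reflect the splittings that follow it. This changes neither $\rho$ nor
the line that carries $\nu_0$.

\noindent\textit{iii)} Let $\pi,\varsigma$ be measures on a horizontal
line with the same mass and barycentre. If $\pi$ is carried by a
compact interval $J$ and $\varsigma$ gives no mass to the interior of
$J$, then $\pi\to\varsigma$. This is clear if $\pi$ is a single atom.
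Otherwise $\varsigma$ has a nonzero part on each side of $J$. One then
splits every atom of $\pi$ between the barycentres of these two parts,
and then splits each barycentre into the corresponding part.
\end{rem}

We call a function $F$ on symmetric matrices \emph{admissible} if
$F(X)\leq0$ whenever $\tr X=0$, and if
$|F(X)-F(Y)|\leq C(1+|X|+|Y|)|X-Y|$ for some constant $C$. The next
proposition is the usual analysis of the equality case in the
translation method; compare \cite{ACN,Liu}.

\begin{prop}\label{reduction}
a) If $\sigma_A\in G$, there are $\psi_k\in C^\infty(\T)$ such that
\[
\limsup_{k\to\infty}\int_{\T}F(A+D^2\psi_k)\leq\int F\,d\rho
\qquad\mbox{for every admissible }F.
\]
b) Statement iii) of theorem \ref{main} implies that $\sigma_A\in G$.
\end{prop}

\begin{proof}
For $X\in\R^{2\times2}$ let $X^a$ be the symmetric trace free part of
$X$ and let $X^c=X-X^a$. We define
\[
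W_i(X)=(\sigma_i+\sigma_0)|X^c-\beta_iI|^2+(\sigma_i-\sigma_0)|X^a|^2 .
\]
Put $Y=I-X$. Since $2\det Y=|Y^c|^2-|Y^a|^2$,
\[
W_i(X)=\sigma_i|Y|^2+2\sigma_0\det Y-4\sigma_0\tr Y+4\sigma_0(1-\beta_i).
\]
The determinant is a null Lagrangian. Hence, for a partition with
effective tensor $\sigma^*$, the minimum of
$\sum_i\int_{\Omega_i}W_i(X+Du)$ over $u\in H^1(\T;\R^2)$ is
\[
\mathcal E(\sigma^*,X)=\tr(Y\sigma^*Y^t)+2\sigma_0\det Y
-4\sigma_0\tr Y+4\sigma_0(1-\bb).
\]
In particular $\mathcal E(\sigma^*,\cdot)\geq0$ for every
$\sigma^*\in G$.

\passo{1)} We prove \textit{a)}. For $Y=I-A$ we have
$\tr Y=2-2\bb$ and $|Y|^2+2\det Y=(\tr Y)^2$, which give
$\mathcal E(\sigma_A,A)=0$. So there are partitions $(\Omega_i^k)$ and
maps $u_k$ with $\sum_i\int_{\Omega^k_i}W_i(A+Du_k)\to0$. It follows
that $\tr Du_k$ is bounded in $L^2$ and that the skew part of $Du_k$
tends to zero in $L^2$. Solving $\Delta\psi_k=\operatorname{div}u_k$
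and mollifying, we get smooth $\psi_k$ with $D^2\psi_k$ bounded in
$L^2$ and $Du_k-D^2\psi_k\to0$ in $L^2$. Let $Z_k=\beta_iI$ on
$\Omega_i^k$ for $i\geq1$, and $Z_k=(A+D^2\psi_k)^a$ on $\Omega_0^k$.
Then $A+D^2\psi_k-Z_k\to0$ in $L^2$, while
$\int F(Z_k)\leq\int F\,d\rho$. This proves \textit{a)}.

\passo{2)} We prove \textit{b)}. Let $\sum_ht_h\delta_{X_h}$ be the
laminate. By \cite[Lemma 3.2]{MS}, for every small $\delta>0$ there is
a Lipschitz map $u$, vanishing on the boundary of the unit square,
such that $|A+Du-X_h|<\delta$ on a set of measure $t_h$, for each $h$.
These sets define a partition with fractions $m_i$, and
$\sum_i\int_{\Omega_i}W_i(A+Du)\leq C\delta^2$. As $\delta\to0$, a
subsequence of the effective tensors converges to some $\sigma^*\in G$
with $\mathcal E(\sigma^*,A)=0$. Thus $A$ minimizes
$\mathcal E(\sigma^*,\cdot)$, and for $Y=I-A$ we get
$Y\sigma^*+\sigma_0\operatorname{cof}Y=2\sigma_0I$. Since
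$\operatorname{cof}Y=(\tr Y)I-Y$, this reads
$Y(\sigma^*-\sigma_0I)=2\bb\sigma_0I$, that is $\sigma^*=\sigma_A$.
\end{proof}

We now rewrite the polynomials $p_j$. For $j<N$ and
$\theta\in[\theta_j,\theta_{j+1}]$ let
\[
T(\theta)=T_j\,\frac{\theta_j-\beta_j}{\theta_j+\beta_j}\,
\frac{\theta+\beta_j}{\theta-\beta_j},\qquad
\rho_\theta=\sum_{1\leq i<j}m_i\delta_{\beta_i}
+\frac{T_j-T(\theta)}{\beta_j}\,\delta_{\beta_j},
\]
and let $T(\theta_N)=T_N$,
$\rho_{\theta_N}=\rho-m_N\delta_{\beta_N}$. By \eqref{recursion}, $T$
decreases continuously from $T_j$ to $T_{j+1}$ on
$[\theta_j,\theta_{j+1}]$. So $\rho_\theta$ increases continuously
from $0$ to $\rho_{\theta_N}$, filling the atoms from left to right,
and $\int\beta\,d(\rho-\rho_\theta)=T(\theta)$. We have
\[
H_\theta(X)=\det X+\theta(\lambda_2(X)-\lambda_1(X))-\theta^2,\qquad
H_\theta(\beta I)=\beta^2-\theta^2 ,
\]
and a substitution shows that
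\begin{equation}\label{pj}
p_j(\theta)=\int H_\theta\,d\rho_\theta-H_\theta(A)-2\theta D_j,
\qquad\theta\in[\theta_j,\theta_{j+1}].
\end{equation}

For $a<b$ we define
\[
K_{a,b}=\frac{(\lambda_1-a)^+(b-\lambda_2)^+}{b-a},
\]
and we put $K_{a,a}=0$. As $0\leq K_{a,b}\leq(b-a)/4$, this is
continuous in $(a,b)$. For a measure $\mu$ on $\R$ let
\[
d_\mu(a,b)=K_{a,b}(A)-\int K_{a,b}\,d\mu,\qquad
D_\mu[\alpha,\xi]=\max_{\alpha\leq a\leq b\leq\xi}d_\mu(a,b).
\]

\begin{rem}\label{remD}
The number $D_\mu[\alpha,\xi]$ is nonnegative, continuous in $\xi$,
and zero if $\xi\leq\yb$. It depends only on the restriction of $\mu$
to $(\alpha,\xi)$. Moreover $d_\rho=d$ and
$D_\rho[\beta_1,\beta_j]=D_j$. To see the last equality, note that
$d(a,b)\leq0$ unless $a<\xb$ and $b>\yb$. Divide
$[\beta_1,\xb]\times[\yb,\beta_j]$ into rectangles by the lines
$a=\beta_i$ and $b=\beta_i$. On each of them $(b-a)(d(a,b)-D_j)$ is
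affine in each variable and nonpositive at the vertices, hence
nonpositive.
\end{rem}

The following result is \cite[Theorem 1]{Agazzi}.

\begin{thm}\label{Lqc}
Write $X\in\R^{2\times2}$ as $Xz=a_+z+a_-\bar z$, $z\in\mathbb C$. Let
$L(X)=|a_+|^2-|a_-|^2$ if $|a_+|+|a_-|\leq1$, and $L(X)=2|a_+|-1$
otherwise. Then $\int_{\T}L(X+D\varphi)\geq L(X)$ for every $X$ and
every $\varphi\in C^\infty(\T;\R^2)$.
\end{thm}

We will use it in this form.

\begin{prop}\label{HK}
Let $s>0$, $t\in\R$, $a\leq b$, $\psi\in W^{2,\infty}(\T)$ and
$X=A+D^2\psi$. Then
\[
\int_{\T}\Bigl[\frac{H_s(X-tI)}{2s}+K_{a,b}(X)\Bigr]\geq
\frac{H_s(A-tI)}{2s}+K_{a,b}(A).
\]
\end{prop}

\begin{proof}
Up to null Lagrangians, the integrand is
$\frac12(\lambda_2-\lambda_1)+K_{a,b}$. This is convex if $a=b$. Let
$a<b$ and $R=\operatorname{diag}(1,-1)$. For a symmetric matrix $B$
with eigenvalues $\mu_1\leq\mu_2$, the matrix $RB$ has
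$2|a_+|=\mu_2-\mu_1$ and $2|a_-|=|\mu_1+\mu_2|$. Therefore
\[
L(RB)+1=\mu_2-\mu_1+(\mu_1+1)^+(1-\mu_2)^+ .
\]
For $B=(2X-(a+b)I)/(b-a)$ this gives
\[
\tfrac12\bigl(\lambda_2(X)-\lambda_1(X)\bigr)+K_{a,b}(X)
=\tfrac{b-a}4\bigl(L(RB)+1\bigr).
\]
For smooth $\psi$ we apply theorem \ref{Lqc} to
$\varphi=2R\nabla\psi/(b-a)$. The general case follows by
mollification.
\end{proof}

\section{The laminates}
This section contains the constructive half of theorem \ref{main}.

\begin{thm}\label{sufficiency}
If condition ii) of theorem \ref{main} holds, then
$\delta_A\to\rho+\nu_0$ for a measure $\nu_0$ carried by $\{x+y=0\}$.
\end{thm}

For a suitable $\theta$ we will produce $\rho_\theta$ first and
$\rho-\rho_\theta$ afterwards. We begin with the second stage, which
explains \eqref{recursion}.

\begin{lemma}\label{upper}
Let $\theta\in[\theta_j,\theta_{j+1}]$. Let $\pi$ be carried by
$\{x\leq\beta_j,\ y\leq\theta,\ x+y>0\}$ and satisfy
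$\int(x+y)\,d\pi=2T(\theta)$. Then $\pi\to(\rho-\rho_\theta)+\nu_0$,
with $\nu_0$ carried by $\{x+y=0\}$.
\end{lemma}

\begin{proof}
We split each atom $(x,y)$ of $\pi$ between $(x,-x)$ and $(x,\theta)$,
and then $(x,\theta)$ between $(-\theta,\theta)$ and
$(\beta_j,\theta)$. Outside $\{x+y=0\}$ there remains a single atom,
at $(\beta_j,\theta)$. By remark \ref{facts} \textit{i)} its mass is
$2T(\theta)/(\beta_j+\theta)$. If $j=N$ this atom is
$m_N\delta_{\beta_N}$ and we have finished.

If $j<N$ we split it between $(\beta_j,\beta_j)$ and
$(\beta_j,\theta_{j+1})$. By \eqref{recursion} the second point
receives the mass
\[
\frac{2T(\theta)}{\theta+\beta_j}\,
\frac{\theta-\beta_j}{\theta_{j+1}-\beta_j}
=\frac{2T_{j+1}}{\theta_{j+1}+\beta_j}.
\]
Hence the first receives $(T(\theta)-T_{j+1})/\beta_j$, which is the
mass of $\rho-\rho_\theta$ at $\beta_j$. The second atom satisfies the
hypotheses of the lemma with $j+1$ and $\theta_{j+1}$. We conclude by
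descending induction on $j$.
\end{proof}

For the first stage we attach to a measure $\mu$ on $\R$, with
$|\mu|<1$, the polynomials
\[
q_\mu(t)=(t-\xb)(t-\yb)-\int(t-\beta)^2d\mu,\qquad
\ell_\mu(t)=t-\yb-\int(t-\beta)\,d\mu .
\]
Both have leading coefficient $1-|\mu|$.

\begin{rem}\label{remq}
\textit{i)} We have $q_\mu(\xb)\leq0$ and $q_\mu(\yb)\leq0$. So, if
$\gamma>\yb$ is a root of $q_\mu$, then $q_\mu<0$ on $(\yb,\gamma)$
and the other root is at most $\xb$.

\noindent\textit{ii)} For such a root,
$(\gamma-\xb)\ell_\mu(\gamma)=\int(\xb-\beta)(\gamma-\beta)\,d\mu$.
Hence $\ell_\mu(\gamma)\geq0$ if $\mu$ is carried by $(-\infty,\xb]$,
and $\ell_\mu(\gamma)<0$ if $\mu$ is carried by $(\xb,\gamma)$.

\noindent\textit{iii)} If $a\leq\xb\leq\yb<b$ and $\mu$ is carried by
$[a,b]$, then
\[
d_\mu(a,b)=\ell_\mu(b)-\frac{q_\mu(b)}{b-a}.
\]
\end{rem}

\begin{defn}
A \emph{cut} of $\mu$ is a pair $(\zeta,\mu^\flat)$, with $\zeta\in\R$
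and $\mu|_{(-\infty,\zeta)}\leq\mu^\flat\leq\mu|_{(-\infty,\zeta]}$.
\end{defn}

The cuts of $\mu$ form a continuous path: $\zeta$ moves along the
line, and it pauses at each atom while the mass of that atom included
in $\mu^\flat$ varies.

\begin{lemma}\label{lower}
Let $J=[\alpha,\xi]$ contain $\xb$, and let $\gamma\geq\xi$,
$\gamma>\yb$. Let $\mu$ be carried by $J\setminus\{\gamma\}$, with
$|\mu|<1$ and $q_\mu(\gamma)=0$. Assume that $\kappa=\ell_\mu(\gamma)$
satisfies
\[
\kappa\geq D_\mu[\alpha,\xi],\qquad\mbox{and}\qquad
\kappa=0\ \mbox{ if }\ \xi<\yb .
\]
Then $\delta_A\to\mu+\pi$, with $\pi$ carried by $J\times\{\gamma\}$.
\end{lemma}

\begin{proof}
We use induction on the number of atoms of $\mu$, which is not zero
because $q_\mu(\gamma)=0$. Let $b<\gamma$ be the largest atom. The
following two operations, performed at a height $h<\gamma$, will be
called \emph{lifting}. An atom at $(\beta,h)$, $\beta\leq h$, of mass
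$m(\gamma-\beta)/(\gamma-h)$, is split into $m\delta_{(\beta,\beta)}$
and an atom at $(\beta,\gamma)$. An atom at $(\gamma,h)$ is exchanged
to $(h,\gamma)$.

\passo{1) The case $b\leq\yb$.} The measure
\[
\frac{(\gamma-\beta)\mu+\kappa\delta_\gamma}{\gamma-\yb}
\]
has mass one, by the definition of $\kappa$, and barycentre $\xb$,
because $q_\mu(\gamma)=0$. We split $\delta_A$ into this measure along
the line $y=\yb$, and we lift. This gives $\mu$ on the diagonal and a
remainder on $J\times\{\gamma\}$. Indeed, the point $(\yb,\gamma)$
arises from an exchange only if $\kappa>0$, and then $\yb\in J$.

\passo{2) The case $b>\yb$: a computation.} Let $\mu'\leq\mu$ have no
atom at $b$ and satisfy $q_{\mu'}(b)=0$. Let $r\leq\xb$ be the other
root of $q_{\mu'}$. Put $\kappa'=\ell_{\mu'}(b)$ and consider the
signed measure
\[
\varsigma=\frac{(\gamma-\beta)(\mu-\mu')+(\kappa-\kappa')\delta_\gamma}
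{\gamma-b}.
\]
Its total mass is
$(\ell_{\mu'}(\gamma)-\ell_{\mu'}(b))/(\gamma-b)=1-|\mu'|$. Moreover
\[
\int(\gamma-\beta)\,d\varsigma=\frac{q_{\mu'}(\gamma)}{\gamma-b}
=(1-|\mu'|)(\gamma-r),
\]
so its barycentre is $r$.

\passo{3) The choice of $\mu'$.} We start from the cut
$(b,\mu|_{(-\infty,b)})$ and move to the left through the cuts
$(\zeta,\mu^\flat)$ of $\mu$. At the start
$q_{\mu^\flat}(b)=q_\mu(b)<0$, by remark \ref{remq} \textit{i)}. We
stop as soon as $\zeta=\xb$ or $q_{\mu^\flat}(b)=0$. For each cut on
this path, let $\mu'$ be obtained from $\mu^\flat$ by removing mass,
starting from the left, until $q_{\mu'}(b)=0$. This measure depends
continuously on the cut. If $\alpha'$ is its smallest atom, then
$\mu'$ is carried by $[\alpha',\zeta]$ and equals $\mu$ on
$(\alpha',\zeta)$. We compare the two continuous quantities $\kappa'$
and $D_\mu[\alpha,\zeta]$.

At the start $\kappa'\leq D_\mu[\alpha,b]$. Indeed, if $\alpha'>\xb$
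then $\kappa'<0$ by remark \ref{remq} \textit{ii)}. If
$\alpha'\leq\xb$ then
$\kappa'=d_{\mu'}(\alpha',b)=d_\mu(\alpha',b)$ by remark \ref{remq}
\textit{iii)}.

At the end $\kappa'\geq D_\mu[\alpha,\zeta]$. Indeed, if $\zeta=\xb$
then $\kappa'\geq0=D_\mu[\alpha,\xb]$ by remark \ref{remq}
\textit{ii)}. Otherwise $\mu'=\mu^\flat$, so $\mu-\mu'$ is carried by
$[\xb,b]$ and has an atom at $b>\xb$. If we had $\kappa'\leq\kappa$,
then $\varsigma$ would be nonnegative with barycentre greater than
$\xb$, contrary to step 2. Thus
$\kappa'>\kappa\geq D_\mu[\alpha,\zeta]$.

We can therefore fix a cut with $\kappa'=D_\mu[\alpha,\zeta]$. For
this cut $0\leq\kappa'\leq\kappa$. Hence $\varsigma\geq0$ and, by
remark \ref{remq} \textit{ii)}, $\alpha'\leq\xb$.

\passo{4) Conclusion.} Let $J'=[\alpha',\zeta]$. It contains $\xb$. We
have $\kappa'\geq D_\mu[\alpha',\zeta]=D_{\mu'}[\alpha',\zeta]$, and
$\kappa'=0$ if $\zeta<\yb$. So $J'$, $b$, $\mu'$ satisfy the
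hypotheses of the lemma, and $\mu'$ has fewer atoms than $\mu$. By
induction $\delta_A\to\mu'+\pi'$, with $\pi'$ carried by
$J'\times\{b\}$. Remark \ref{facts} \textit{i)} gives
\[
q_{\mu'}(t)=(t-b)\int(t-x)\,d\pi'\qquad\mbox{for all }t,
\]
so that $\pi'$ has mass $1-|\mu'|$ and barycentre $(r,b)$. Since
$\varsigma$ gives no mass to the interior of $J'$, remark \ref{facts}
\textit{iii)} shows that $\pi'\to\varsigma$ along the line $y=b$.
Lifting $\varsigma$ gives $\mu-\mu'$ on the diagonal and a remainder
on $J\times\{\gamma\}$.
\end{proof}

\begin{rem}
The choice in step 3 of a part of $\mu$ lying between two quantiles is
modelled on the shadow of a Dirac mass, introduced by Beiglb\"ock and
Juillet \cite{BJ} in martingale transport.
\end{rem}

\begin{proof}[Proof of theorem \ref{sufficiency}]
If $\xb\leq\beta_1$ we apply lemma \ref{upper} with $j=1$,
$\theta=\theta_1$ and $\pi=\delta_A$. This is possible because
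$\yb\leq\theta_1$ and $\xb+\yb=2T_1$. So we assume that $\xb>\beta_1$.
Then $N\geq2$ and $\yb\leq\theta_1<\beta_N$.

We move to the right through the cuts $(\xi,\mu)$ of $\rho$, from
$(\xb,\rho|_{(-\infty,\xb)})$ to $(\beta_N,\rho_{\theta_N})$. Each
$\mu$ has an atom at $\beta_1$, so $q_\mu(\yb)<0$. Hence $q_\mu$ has
exactly one root $\gamma>\yb$, and it depends continuously on the cut.
Let $\kappa=\ell_\mu(\gamma)$.

\passo{1) The choice of the cut.} At the first cut $\gamma>\xi$. We
claim that $\gamma\leq\xi$ at the last one. There, by \eqref{pj},
\[
p_N(\beta_N)=2\beta_N\bigl(\ell_\mu(\beta_N)-D_N\bigr)-q_\mu(\beta_N).
\]
Since $D_N\geq d_\mu(\beta_1,\beta_N)$, remark \ref{remq}
\textit{iii)} yields
\begin{equation}\label{top}
0\leq p_N(\beta_N)\leq
\frac{\beta_N+\beta_1}{\beta_N-\beta_1}\,q_\mu(\beta_N),
\end{equation}
and the claim follows.

We stop the path at the first cut with $\gamma=\xi$. At this cut $\mu$
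has no atom at $\xi$. Otherwise, as $q_\mu(\xi)$ does not depend on
that atom, we would have stopped earlier. Thus on the whole stopped
path $\gamma\geq\xi$, and $\mu$ has no atom at $\gamma$.

At the first cut $\kappa\geq0=D_\rho[\beta_1,\xi]$, by remark
\ref{remq} \textit{ii)}. At the stopping cut
$\kappa=d_\mu(\beta_1,\xi)\leq D_\rho[\beta_1,\xi]$, by remark
\ref{remq} \textit{iii)}. So we can fix a cut on the stopped path with
\[
\kappa=D_\rho[\beta_1,\xi]=D_\mu[\beta_1,\xi].
\]
Lemma \ref{lower} applies, and it gives $\delta_A\to\mu+\pi$ with
$\pi\neq0$ carried by $[\beta_1,\xi]\times\{\gamma\}$.

\passo{2) The remaining phases.} Let $j$ be the least index with
$\xi\leq\beta_j$. Then $\mu=\rho_\theta$ for some
$\theta\in[\theta_j,\theta_{j+1}]$, and $\kappa\leq D_j$ by remark
\ref{remD}. We have
\[
\int y\,d(\mu+\pi)=\gamma-\int(\gamma-\beta)\,d\mu=\yb+\kappa .
\]
By remark \ref{facts} \textit{i)} the integral of $y-x$ is then
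$\yb-\xb+2\kappa$, and the integral of $xy$ is $\xb\yb$. As $\mu+\pi$
is carried by $\{x\leq y\}$, this gives
\[
\int H_\theta\,d(\mu+\pi)=H_\theta(A)+2\theta\kappa .
\]
From \eqref{pj} we obtain
\[
0\leq p_j(\theta)\leq-\int H_\theta\,d\pi
=(\theta-\gamma)\int(x+\theta)\,d\pi ,
\]
and so $\gamma\leq\theta$. Moreover
$\int(x+y)\,d\pi=2\bb-2\int\beta\,d\rho_\theta=2T(\theta)$. Lemma
\ref{upper} now turns $\pi$ into $(\rho-\rho_\theta)+\nu_0$, which
completes the proof.
\end{proof}

\section{The attainability theorem}
It remains to show that no microstructure does better than these
laminates. We will test proposition \ref{reduction} with a
superposition of the functions
\[
P_{\xi,\theta}=(\xi-\lambda_1)^+(\theta-\lambda_2)^+,\qquad\xi<\theta .
\]
The inequality we need for them is the following.

\begin{prop}\label{PK}
Let $\xi<\theta$, $a\leq b\leq\theta$ and $\yb<\theta$. For every
$\psi\in C^\infty(\T)$,
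\[
\int_{\T}\Bigl[\frac{P_{\xi,\theta}}{\theta-\xi}+K_{a,b}\Bigr]
(A+D^2\psi)\geq\frac{(\xi-\xb)(\theta-\yb)}{\theta-\xi}+K_{a,b}(A).
\]
\end{prop}

\begin{proof}
The proof has two steps. Let $X=A+D^2\psi$.

\passo{1)} We find $\tilde\psi\in W^{2,\infty}(\T)$ such that
$\tilde X=A+D^2\tilde\psi$ satisfies, almost everywhere,
\begin{equation}\label{trunc}
\lambda_2(\tilde X)\leq\theta,\qquad\mbox{and}\qquad
\tilde X=X\ \mbox{ or }\ \lambda_2(\tilde X)=\theta .
\end{equation}
Let $Q(z)=\frac12(\theta I-A)z\cdot z$, which is positive definite.
Let $\Gamma$ be the convex envelope of $g=Q-\psi$ on $\R^2$. It is
finite, because $Q-\max\psi\leq\Gamma\leq g$. An integer translation
changes $g$ and $Q$ by the same affine function. Hence
$\tilde\psi=Q-\Gamma$ is periodic, and $D^2\Gamma=\theta I-\tilde X$.

If $D^2g\leq MI$, then for every $h$ the function
\[
z\mapsto\tfrac12\bigl(\Gamma(z+h)+\Gamma(z-h)-M|h|^2\bigr)
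\]
is convex and lies below $g$, hence below $\Gamma$. Thus
$0\leq D^2\Gamma\leq MI$. On $\{\Gamma=g\}$ the gradients of $\Gamma$
and $g$ agree, and so their Hessians agree almost everywhere there.

Now let $\Gamma(z_0)<g(z_0)$, and let $\Gamma$ be twice differentiable
at $z_0$, with tangent affine function $\ell$. Suppose that
$D^2\Gamma(z_0)>0$. By convexity
$\Gamma-\ell\geq c\min\{|z-z_0|^2,|z-z_0|\}$ for some $c>0$. Then
$\delta=\inf(g-\ell)>0$ and $\ell+\delta\leq\Gamma$, which is false at
$z_0$. So $\det D^2\Gamma=0$ almost everywhere on $\{\Gamma<g\}$, and
\eqref{trunc} is proved.

\passo{2)} The function $\Phi=P_{\xi,\theta}/(\theta-\xi)+K_{a,b}$ is
nonnegative, and it vanishes where $\lambda_2=\theta$ because
$b\leq\theta$. By \eqref{trunc}, $\Phi(X)\geq\Phi(\tilde X)$ almost
everywhere. Let $s=(\theta-\xi)/2$ and $t=(\theta+\xi)/2$. Since
$\lambda_2(\tilde X)\leq\theta$,
\[
P_{\xi,\theta}(\tilde X)\geq
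\bigl(\xi-\lambda_1(\tilde X)\bigr)\bigl(\theta-\lambda_2(\tilde X)\bigr)
=H_s(\tilde X-tI).
\]
The result follows from proposition \ref{HK}, applied to $\tilde\psi$.
\end{proof}

\begin{prop}\label{necessity}
Let $\sigma_A\in G$. Then $\yb\leq\beta_N$. Moreover, if
$\max\{\theta_1,\yb\}\leq\tau\leq\beta_N$ and $0\leq a\leq b\leq\tau$,
then
\begin{equation}\label{nec}
H_\tau(A)+2\tau\,d(a,b)\leq\int H_\tau\,d\rho_\tau .
\end{equation}
\end{prop}

\begin{proof}
In the basis in which $A=\operatorname{diag}(\xb,\yb)$, the function
\[
(X_{22}-\beta_N)\tr X=X_{22}^2+X_{12}^2+\det X-\beta_N\tr X
\]
is admissible, polyconvex, and nonpositive at each $\beta_iI$.
Proposition \ref{reduction} gives $2\bb(\yb-\beta_N)\leq0$, which is
the first assertion. The proof of \eqref{nec} takes four steps.

\passo{1) The test function.} Let $\eta(\theta)=\beta_j$ for
$\theta_j\leq\theta<\theta_{j+1}$, so that $0<\eta(\theta)<\theta$. On
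$[\tau,\beta_N]$ we define
\[
c(\tau)=0,\qquad
c'(\theta)=\exp\Bigl(-\int_\tau^\theta\frac{2\,ds}{s+\eta(s)}\Bigr),
\qquad w=-c''=\frac{2c'}{\theta+\eta}>0,
\]
and $G_\theta=c(\theta)\tr+\,c'(\theta)H_\theta$. Then $G_\tau=H_\tau$
and
\[
\partial_\theta G_\theta
=(\lambda_2-\theta)\bigl(2c'+c''(\lambda_1+\theta)\bigr)
=-w\,(\eta-\lambda_1)(\theta-\lambda_2).
\]
Hence, for $s\in[\tau,\beta_N]$,
\begin{equation}\label{Gs}
G_s=G_{\beta_N}
+\int_s^{\beta_N}w\,(\eta-\lambda_1)(\theta-\lambda_2)\,d\theta .
\end{equation}
Our test function is $F+2\tau K_{a,b}$, where
\[
F=G_{\beta_N}+\int_\tau^{\beta_N}w(\theta)\,
P_{\eta(\theta),\theta}\,d\theta .
\]

\passo{2) It is admissible.} The Lipschitz estimate is clear. Let $X$
have eigenvalues $\pm r$, $r\geq0$. Then $K_{a,b}(X)=0$, because
$a\geq0$. Let $s$ be the point of $[\tau,\beta_N]$ nearest to $r$. By
\eqref{Gs},
\[
F(X)=G_s(X)=-c'(s)(r-s)^2\leq0 .
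\]

\passo{3) We show that $\int F\,d\rho=\int H_\tau\,d\rho_\tau$.} The
number $P_{\eta(\theta),\theta}(\beta_iI)$ is zero if
$\eta(\theta)\leq\beta_i$, and it equals
$(\eta(\theta)-\beta_i)(\theta-\beta_i)$ if
$\eta(\theta)\geq\beta_i$. So \eqref{Gs} shows that $F=H_\tau$ on the
support of $\rho_\tau$. It also shows that $F=G_{\beta_N}$ at
$\beta_NI$, and that $F=G_\theta$ at $\eta(\theta)I$ for
$\tau<\theta<\beta_N$.

The measure $\rho-\rho_\tau$ is the sum of $m_N\delta_{\beta_N}$ and
of the image under $\eta$ of the measure $-(T'/\eta)\,d\theta$ on
$(\tau,\beta_N)$. Moreover $-T'/\eta=2T/(\theta^2-\eta^2)$. Therefore
\begin{align*}
\int F\,d(\rho-\rho_\tau)
&=2c(\beta_N)T_N-\int_\tau^{\beta_N}
\bigl(2c\,\eta-c'(\theta^2-\eta^2)\bigr)\frac{T'}{\eta}\,d\theta\\
&=2c(\beta_N)T_N-2\int_\tau^{\beta_N}(cT)'\,d\theta=0 .
\end{align*}

\passo{4) Jensen's inequality.} Since
$(2\theta c')'=-w(\theta-\eta)$, we have
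\[
2\tau=2\beta_Nc'(\beta_N)+\int_\tau^{\beta_N}w\,(\theta-\eta)\,d\theta .
\]
This allows us to write
\begin{align*}
F+2\tau K_{a,b}={}&c(\beta_N)\tr
+\,2\beta_Nc'(\beta_N)\Bigl[\frac{H_{\beta_N}}{2\beta_N}+K_{a,b}\Bigr]\\
&+\int_\tau^{\beta_N}w\,(\theta-\eta)
\Bigl[\frac{P_{\eta,\theta}}{\theta-\eta}+K_{a,b}\Bigr]d\theta .
\end{align*}
We apply proposition \ref{HK} to the first bracket and proposition
\ref{PK} to the second; here we use that $b\leq\tau$ and
$\yb\leq\tau$. With \eqref{Gs} for $s=\tau$, we get for every
$\psi\in C^\infty(\T)$
\[
\int_{\T}(F+2\tau K_{a,b})(A+D^2\psi)\geq H_\tau(A)+2\tau K_{a,b}(A).
\]
Proposition \ref{reduction} and steps 2 and 3 now give
\[
H_\tau(A)+2\tau K_{a,b}(A)\leq
\int H_\tau\,d\rho_\tau+2\tau\int K_{a,b}\,d\rho ,
\]
which is \eqref{nec}.
\end{proof}

\subsection{Proof of the attainability theorem}
We can now prove theorem \ref{main}. Theorem \ref{sufficiency} and
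remark \ref{facts} \textit{ii)} show that \textit{ii)} implies
\textit{iii)}. Proposition \ref{reduction} shows that \textit{iii)}
implies \textit{i)}.

Assume \textit{i)}. If we had $\yb>\theta_1$, we could take $\tau=\yb$
and $a=b$ in \eqref{nec}. The left side would be zero. The right side
would be negative, because $\rho_\tau$ is then a nonzero measure
carried by $(0,\tau)$. So $\yb\leq\theta_1$, and \eqref{nec} holds for
all $\tau\in[\theta_1,\beta_N]$. For $\tau\in[\theta_j,\theta_{j+1}]$
we choose $a=\beta_k$ and $b=\beta_l$, with $k\leq l\leq j$ and
$d(a,b)=D_j$. This is allowed because $\beta_j\leq\tau$. By
\eqref{pj}, inequality \eqref{nec} becomes $p_j(\tau)\geq0$. This
proves \textit{ii)}. \qed

\section{Particular cases}
We end by writing out the criterion in some simple situations. The
first one follows from theorem \ref{main} and lemma \ref{upper}.

\begin{prop}
If $\xb\leq\beta_1$, then $\sigma_A\in G$ if and only if
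$\yb\leq\theta_1$.
\end{prop}

As $\theta_1\geq\beta_1$, this contains Milton's sufficient condition
$\bb\leq\beta_1$. The second one is \eqref{top}.

\begin{prop}
If $\xb>\beta_1$ and $\sigma_A\in G$, then
\begin{equation}\label{det}
\sum_{i=1}^Nm_i(\beta_N-\beta_i)^2\leq(\beta_N-\xb)(\beta_N-\yb).
\end{equation}
\end{prop}

This is the condition given by the maximum principle and the
conservation of the determinant; compare \cite{Liu}. For three phases
and $A=\bb I$ it reads
\[
m_0\geq\Bigl(1-\frac{\beta_1}{\beta_2}\Bigr)(\sqrt{m_1}-m_1),
\]
which is the range found in \cite{GS}. With four phases \eqref{det} is
no longer sufficient.

\begin{prop}
Let $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(6,9,14,54)$ and
\[
(m_0,m_1,m_2,m_3)=\Bigl(\frac3{40}-\varepsilon,\ \frac12+2\varepsilon,\
\frac7{20}-\varepsilon,\ \frac3{40}\Bigr),\qquad
-\frac14<\varepsilon<\frac3{40}.
\]
The Hashin--Shtrikman lower bound equals $78/7$, and it is attained if
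and only if $\varepsilon\leq0$. On the other hand, \eqref{det} holds
for all $\varepsilon\leq1/40$.
\end{prop}

\begin{proof}
We have $(\beta_1,\beta_2,\beta_3)=(\frac15,\frac25,\frac45)$ and
$\bb=\frac3{10}$. All our conditions are homogeneous, so we multiply
these numbers by $5$ and work with $(1,2,4)$ and $\xb=\yb=\frac32$.
Then \eqref{det} reads $\frac{59}{10}+14\varepsilon\leq\frac{25}4$,
that is $\varepsilon\leq1/40$.

On $[\theta_2,\theta_3]$ we have
$T(\theta)=\frac1{10}\frac{\theta+2}{\theta-2}$. Since
$T_2=1-2\varepsilon>\frac12$, the point $\theta=3$ lies in this
interval, and
\[
\rho_3=\bigl(\tfrac12+2\varepsilon\bigr)\delta_1
+\bigl(\tfrac14-\varepsilon\bigr)\delta_2,\qquad D_2=\tfrac14 .
\]
By \eqref{pj}, $p_2(3)=-11\varepsilon$. So the bound is not attained
if $\varepsilon>0$.

For $\varepsilon=0$ it is attained through the following steps:
\begin{gather*}
\delta_{(\frac32,\frac32)}\to\tfrac14\delta_{(1,1)}
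+\tfrac14\delta_{(2,2)}+\tfrac12\delta_{(1,2)},\qquad
\tfrac12\delta_{(1,2)}\to\tfrac14\delta_{(1,1)}+\tfrac14\delta_{(1,3)},\\
\tfrac14\delta_{(1,3)}\to\tfrac15\delta_{(2,3)}+\tfrac1{20}\delta_{(-3,3)},
\qquad
\tfrac15\delta_{(2,3)}\to\tfrac1{10}\delta_{(2,2)}+\tfrac1{10}\delta_{(2,4)},\\
\tfrac1{10}\delta_{(2,4)}\to\tfrac3{40}\delta_{(4,4)}
+\tfrac1{40}\delta_{(-4,4)} .
\end{gather*}
For $\varepsilon<0$ we continue by splitting
$2|\varepsilon|\delta_{(1,1)}$ into $|\varepsilon|\delta_{(2,2)}$ and
atoms at $(1,-1)$ and $(-2,2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agazzi} A. Agazzi, K. Astala, R. Ba\~nuelos et al.,
\emph{Sharp higher integrability theory, Part I: the $L^p$-norm of the
Beurling--Ahlfors transform}, arXiv:2609.28311 (2026).

\bibitem{ACN} N. Albin, A. Cherkaev and V. Nesi, \emph{Multiphase
laminates of extremal effective conductivity in two dimensions},
J. Mech. Phys. Solids 55 (2007).

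\bibitem{BJ} M. Beiglb\"ock and N. Juillet, \emph{On a problem of
optimal transport under marginal martingale constraints}, Ann. Probab.
44 (2016).

\bibitem{CT} P. Cardaliaguet and R. Tahraoui, \emph{Equivalence
between rank-one convexity and polyconvexity for isotropic sets of
$\R^{2\times2}$}, Nonlinear Anal. 50 (2002).

\bibitem{Ch} A. Cherkaev, \emph{Bounds for effective properties of
multimaterial two-dimensional conducting composites}, Mech. Mater. 41
(2009).

\bibitem{CG} A. Cherkaev and L. Gibiansky, \emph{Optimal isotropic
three-material conducting composites with an ideal conductor, in the
plane and in space. Bounds and optimal structures}, arXiv:2611.29235
(2026).

\bibitem{Croce} G. Croce, \emph{A differential inclusion: the case of
an isotropic set}, arXiv:1005.0446.

\bibitem{GS} L. V. Gibiansky and O. Sigmund, \emph{Multiphase
composites with extremal bulk modulus}, J. Mech. Phys. Solids 48
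(2000).

\bibitem{Guerra} A. Guerra, \emph{Quasiconvexity of the Burkholder
function on symmetric matrices}, arXiv:2608.23388 (2026).

\bibitem{HS} Z. Hashin and S. Shtrikman, \emph{A variational approach
to the theory of the effective magnetic permeability of multiphase
materials}, J. Appl. Phys. 33 (1962).

\bibitem{Liu} L. P. Liu, \emph{Hashin--Shtrikman bounds and their
attainability for multi-phase composites}, Proc. R. Soc. A 466 (2010).

\bibitem{LC} K. A. Lurie and A. V. Cherkaev, \emph{Exact estimates of
conductivity of composites formed by two isotropically conducting
media taken in prescribed proportion}, Proc. Roy. Soc. Edinburgh
Sect. A 99 (1984).

\bibitem{M81} G. W. Milton, \emph{Concerning bounds on the transport
and mechanical properties of multicomponent composite materials},
Appl. Phys. A 26 (1981).

\bibitem{Mbook} G. W. Milton, \emph{The Theory of Composites},
Cambridge University Press, 2002.

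\bibitem{MK} G. W. Milton and R. V. Kohn, \emph{Variational bounds on
the effective moduli of anisotropic composites}, J. Mech. Phys. Solids
36 (1988).

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, \emph{Convex integration
for Lipschitz mappings and counterexamples to regularity}, Ann. of
Math. 157 (2003).

\bibitem{Nesi} V. Nesi, \emph{Bounds on the effective conductivity of
two-dimensional composites made of $n\geq3$ isotropic phases in
prescribed volume fraction: the weighted translation method}, Proc.
Roy. Soc. Edinburgh Sect. A 125 (1995).

\bibitem{Sverak} V. \v Sver\'ak, \emph{New examples of quasiconvex
functions}, Arch. Rational Mech. Anal. 119 (1992).

\bibitem{Tartar} L. Tartar, \emph{Estimations fines des coefficients
homog\'en\'eis\'es}, in: Ennio De Giorgi Colloquium, Pitman, 1985.
\end{thebibliography}

\end{document}
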